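\documentclass[preprint,11pt,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\begin{document}
\begin{frontmatter}
\title{Critical Diffusion Exponents for a Quasilinear
Chemotaxis--May--Nowak System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the results of Bai, Li and Liu \cite{BLL} on a
chemotaxis--May--Nowak system with diffusion exponent $m$. For $n\ge4$, we
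enlarge the range of finite-time blow-up for the
parabolic--elliptic--parabolic system in a ball from $m\le2-2/n$ to
$m<3-4/n$, and we prove global boundedness at the endpoint $m=1+n/4$. In
four dimensions, blow-up for this system is therefore possible exactly when
$m<2$. For the fully parabolic system in a three-dimensional ball, we prove
finite-time blow-up for all $0<m<4/3$. This includes linear diffusion and
shows that the known boundedness threshold $4/3$ is optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

The May--Nowak equations \cite{NM} are a basic model for a virus infection
inside a host. A spatial version with chemotaxis was proposed by Stancevic
et al.\ \cite{Stan} and analysed in \cite{BPTW,TW}, and Wang and Wang
\cite{WW} added density-dependent diffusion. In a smoothly bounded domain
$\Om\subset\R^n$, the resulting problem is
\begin{equation}\label{sys}
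\left\{
\begin{aligned}
 u_t&=\nabla\!\cdot\!\bigl((1+u)^{m-1}\nabla u\bigr)
      -\chi\nabla\!\cdot(u\nabla v)-u-uw+\varphi,&&x\in\Om,\ t>0,\\
 \tau v_t&=\Delta v-v+uw,&&x\in\Om,\ t>0,\\
 w_t&=\Delta w-w+v,&&x\in\Om,\ t>0,\\
 \partial_\nu u&=\partial_\nu v=\partial_\nu w=0,&&x\in\partial\Om,\ t>0,\\
 (u,&\,\tau v,w)(x,0)=(u_0,\tau v_0,w_0)(x),&&x\in\Om.
\end{aligned}
\right.
\end{equation}
Healthy cells $u$ are supplied at the rate $\varphi$, are infected by the
virus $w$, and are attracted by the infected cells $v$. The system is
called parabolic--elliptic--parabolic if $\tau=0$ and fully parabolic if
$\tau=1$.

For $\tau=0$ and $n\in\{2,3\}$, blow-up was found by Tao and Winkler
\cite{TW} when $m=1$ and by Wang and Wang \cite{WW} when $m<1$. Bai, Li,
Liu and Luo \cite{BLLL} proved boundedness for $n\ge4$, $m>1+n/4$ and both
values of $\tau$; their paper also tabulates the earlier criteria. The work
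closest to ours is that of Bai, Li and Liu \cite{BLL}. They obtained
boundedness for $n=3$, $m>4/3$ and both values of $\tau$, and they extended
blow-up for $\tau=0$ to $n\ge3$ and $m\le2-2/n$.

Two problems raised in \cite{WW} are left open by these results. One is
whether the critical exponent of \eqref{sys} is always the Keller--Segel
exponent $2-2/n$. The other is whether the fully parabolic system, which
has no known Lyapunov functional, can blow up at all. We answer the first
question negatively for $\tau=0$ and every $n\ge4$, and the second
affirmatively for $n=3$.

Throughout, $\chi>0$, $m>0$, and, for some $\alpha\in(0,1)$ and
$\varphi_*>0$,
\begin{equation}\label{source}
 \varphi\in C^\alpha(\overline\Om\times[0,\infty)),\qquad
 0\le\varphi\le\varphi_*.
\end{equation}
Each initial function $\psi\in\{u_0,w_0\}$, and also $\psi=v_0$ if
$\tau=1$, is required to satisfy
\begin{equation}\label{data}
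 \psi\in W^{2,\infty}(\Om),\qquad \psi\ge0,\qquad\psi\not\equiv0,\qquad
 \partial_\nu\psi=0.
\end{equation}
We say that a solution \emph{blows up in finite time} if its maximal
existence time $\Tmax$ is finite and
$\limsup_{t\nearrow\Tmax}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.

We prove three theorems. In the first, the new case is $m=1+n/4$.

\begin{theorem}\label{thm:bounded}
Let $n\ge4$, $\tau\in\{0,1\}$ and $m\ge1+n/4$. Under \eqref{source} and
\eqref{data}, the solution of \eqref{sys} is global, and
\[
 \sup_{t>0}\left(\|u(\cdot,t)\|_{L^\infty(\Om)}
 +\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}
 +\|w(\cdot,t)\|_{L^\infty(\Om)}\right)<\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:high}
Let $n\ge4$, $\tau=0$, $\Om=B_R(0)$ and $0<m<3-4/n$, and let $\varphi$ be
radial in space and satisfy \eqref{source}. For each $\mu>0$ there are
radial data $(u_0,w_0)$ satisfying \eqref{data}, with $\int_\Om u_0=\mu$,
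whose solution blows up in finite time. Any sufficiently large constant
can serve as $w_0$.
\end{theorem}

\begin{theorem}\label{thm:full}
Let $n=3$, $\tau=1$, $\Om=B_R(0)$ and $0<m<4/3$, and let $\varphi$ be
radial in space and satisfy \eqref{source}. Let $\mu>0$, and let $w_0$ be
radial, positive on $\overline\Om$, and satisfy \eqref{data}. Then there
are radial $u_0,v_0$ satisfying \eqref{data}, with $\int_\Om u_0=\mu$, such
that the solution of \eqref{sys} blows up in finite time.
\end{theorem}

\begin{remark}
For $n=4$ and $\tau=0$, Theorems~\ref{thm:bounded} and~\ref{thm:high} close
the gap $3/2<m\le2$ between \cite{BLL} and \cite{BLLL}. The critical
exponent is $2$ and, in contrast to $n=3$, it belongs to the boundedness
range. For $n=3$ and $\tau=1$, Theorem~\ref{thm:full} and
\cite[Theorem~1.4]{BLL} show that the critical exponent is $4/3$. We do not
settle the case $\tau=1$, $n=3$, $m=4/3$, blow-up for $\tau=1$ and $n\ge4$,
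or the range $3-4/n\le m<1+n/4$ for $\tau=0$ and $n\ge5$.
\end{remark}

Section~\ref{sec:pre} contains the local theory and the linear estimates.
In Section~\ref{sec:bounded} we prove Theorem~\ref{thm:bounded} by showing
that each new level of concentration requires the infection of a fixed
amount of cells. In Section~\ref{sec:high} we prove
Theorem~\ref{thm:high}, using the cumulative amount of infection as a time
variable. Section~\ref{sec:full} proves Theorem~\ref{thm:full} by means of
an energy weighted by $1/w$.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, let $\Delta_N$ be the
Neumann Laplacian, and set
\[
 S(t)=e^{t(\Delta_N-1)},\qquad P(s)=\int_0^s(1+\xi)^{m-1}\dd\xi.
\]
The positive constants $c$ and $C$ may change from line to line.

\begin{lemma}\label{lem:local}
Under \eqref{source} and \eqref{data}, problem \eqref{sys} has a unique
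maximal classical solution. The functions $u,\tau v,w$ belong to
$C^0(\overline\Om\times[0,\Tmax))\cap C^{2,1}(\overline\Om\times(0,\Tmax))$,
and $v\in C^{2,0}(\overline\Om\times(0,\Tmax))$. The solution is positive
on $\overline\Om\times(0,\Tmax)$, and it is radial if $\Om$ is a ball and
$\varphi$ and the data are radial. If $\Tmax<\infty$, then it blows up in
finite time.
\end{lemma}

\begin{proof}
This is \cite[Lemma~1.1]{WW} (see also its proof), except that the
extensibility criterion there involves $\|u\|_\infty+\|w\|_\infty$. If $u$
is bounded on a finite interval, then the last two equations form a linear
system with bounded coefficients, so $w$ is bounded by the maximum
principle and Gr\"onwall's inequality. Radial symmetry follows from
uniqueness.
\end{proof}

The next estimates are also known \cite{BLLL,WW}.

\begin{lemma}\label{lem:mass}
Let $M_0=\max\{\|u_0\|_1,|\Om|\varphi_*\}$. Then $\|u(t)\|_1\le M_0$ and
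$\sup_{t<\Tmax}\|w(t)\|_1<\infty$. For every interval $I\subset[0,\Tmax)$
of length at most $1$,
\[
 \int_I\|uw\|_1\dd t\le eM_0.
\]
\end{lemma}

\begin{proof}
The first equation gives
$\|u(t)\|_1+\int_0^te^{s-t}\|uw\|_1\dd s\le M_0$. The function
$y=\int_\Om(2u+2\tau v+w)$ satisfies $y'\le-y/2+2|\Om|\varphi_*$.
\end{proof}

For the following smoothing estimates, see \cite[Lemma~1.3]{W10}.

\begin{lemma}\label{lem:S}
Let $1\le q\le p\le\infty$ and $j\in\{0,1\}$. For $t>0$ we have
$\|S(t)\psi\|_p\le e^{-t}\|\psi\|_p$ and
\[
 \|\nabla^jS(t)\psi\|_p\le
 Ce^{-t}\bigl(1+t^{-\frac j2-\frac n2(\frac1q-\frac1p)}\bigr)\|\psi\|_q.
\]
\end{lemma}

If $\psi\in W^{2,\infty}(\Om)$ and $\partial_\nu\psi=0$, then
\begin{equation}\label{resolvent}
 S(t)\psi=\int_t^\infty S(\sigma)(1-\Delta)\psi\dd\sigma\qquad(t\ge0).
\end{equation}
In particular, $S(t)\psi$ is bounded in $W^{1,\infty}(\Om)$.

\section{Both systems for \texorpdfstring{$n\ge4$}{n >= 4}: Global
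boundedness}\label{sec:bounded}

In this section $n\ge4$ and $m\ge1+n/4$. Constants may depend on the
initial data, but not on the time intervals or on the parameters
$U,K,\varepsilon$ below. We put $f=uw$, extend $f$ by zero to negative
times, and set $a_p=\frac n2(1-\frac1p)$.

We begin with a bound for $w$ that uses a bound for $u$ only on a short
interval.

\begin{lemma}\label{lem:w-local}
Let $\frac n{n-2}<p\le\infty$. Suppose that $0\le t_0<t_1<\Tmax$,
$t_1-t_0\le1$, $U\ge1$ and $u\le U$ on $\Om\times[t_0,t_1]$. With
$\Lambda=\int_{t_0}^{t_1}\|f\|_1\dd t$, we have
\[
 \|w(t)\|_p\le C\Theta(t),\qquad
 \Theta(t):=\Lambda U^{\frac{a_p-1}2}+(t-t_0)^{1-a_p}\qquad(t_0<t\le t_1).
\]
\end{lemma}

\begin{proof}
Write $a=a_p>1$. As in \cite[Lemmas~5.2 and~6.2]{BLL}, we eliminate $v$
from Duhamel's formula for $w$. This gives
\begin{equation}\label{w-rep}
 w(t)=S(t)(w_0+\tau tv_0)+\int_0^\infty S(\sigma)F_\sigma\dd\sigma,\qquad
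 F_\sigma=\begin{cases}\int_{t-\sigma}^tf(s)\dd s,&\tau=0,\\
 \sigma f(t-\sigma),&\tau=1.\end{cases}
\end{equation}
The first term is bounded. Put
$h=\min\{2^{-a/2}U^{-1/2},(t-t_0)/2\}$ and split the integral at $h$ and
$t-t_0$. We use $L^p$ contractivity on the first part, and the
$L^1$--$L^p$ estimate and Lemma~\ref{lem:mass} on the other two. For either
value of $\tau$, the three parts have $L^p$ norms at most
\[
 \frac{Uh^2}2\sup_{[t-h,t]}\|w\|_p,\qquad C\Lambda h^{1-a},\qquad
 C(t-t_0)^{1-a}.
\]
Since $\Lambda\le eM_0$ and $\Theta\ge1$, it follows that
\[
 \|w(t)\|_p\le C\Theta(t)+2^{-a-1}\sup_{[t-h,t]}\|w\|_p.
\]
On $[t-h,t]$ we have $\Theta\le2^{a-1}\Theta(t)$. The finite number
$X=\sup_{(t_0,t_1]}\|w\|_p/\Theta$ therefore satisfies $X\le C+X/4$.
\end{proof}

Given $\varepsilon>0$, $K\ge4$ and $U\ge K^2$, we set $H=KU^{-1/2}\le1$ and
$\eta=\varepsilon+K^{-1/4}$. We consider times $t_1\in[H,\Tmax)$ such that
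\begin{equation}\label{quiet}
 u\le U\ \text{ on }\Om\times[t_1-H,t_1],\qquad
 \int_{t_1-H}^{t_1}\|f\|_1\dd t\le\varepsilon.
\end{equation}

\begin{lemma}\label{lem:grad}
If \eqref{quiet} holds, then for $r\in\{2n/3,2n\}$,
\[
 \|\nabla v(t)\|_r\le C\eta\,U^{\frac14(n+1-\frac nr)}
 \qquad(t_1-H/2\le t\le t_1).
\]
\end{lemma}

\begin{proof}
On $[t_1-3H/4,t_1]$, Lemma~\ref{lem:w-local} gives
$\|w\|_p\le C\eta U^{(a_p-1)/2}$ whenever $a_p\ge5/4$. Hence, on this
interval,
\begin{equation}\label{f-p}
 \|f\|_p\le C\eta\,U^{\frac14(n+2-\frac np)}\qquad
 \text{for }p\in\{2n/5,\,2n/3,\,2n\}.
\end{equation}
Indeed, $a_p\ge5/4$ and $\|f\|_p\le U\|w\|_p$ suffice except when $n=4$ and
$p=8/5$. In that case
$\|f\|_p\le\|u\|_p\|w\|_\infty\le CU^{1-1/p}\eta U^{1/2}$, which is again
\eqref{f-p}.

If $\tau=0$, elliptic regularity and the Sobolev inequality give
$\|\nabla v\|_r\le C\|f\|_p$ with $\frac1p=\frac1r+\frac1n$, and the claim
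follows. If $\tau=1$, we split the integral in
$v(t)=S(t)v_0+\int_0^\infty S(\sigma)f(t-\sigma)\dd\sigma$ at
$h=U^{-1/2}\le H/4$ and at $H/2$. This yields
\[
 \|\nabla v(t)\|_r\le C+Ch^{\frac12}\sup_{[t-h,t]}\|f\|_r
 +C\varepsilon h^{-\frac12-a_r}+CH^{-\frac12-a_r}.
\]
The claim follows from \eqref{f-p}, $H\le1$ and
$\frac12+a_r=\frac12(n+1-\frac nr)$.
\end{proof}

We next apply the level-set method of De Giorgi and Stampacchia \cite{Stam}.
Using one exponent below $n$ and one above $n$ avoids any loss in the power
of $U$.

\begin{proposition}\label{prop:eps}
There exist $\varepsilon>0$, $K\ge4$ and $U_0\ge K^2$ such that
\eqref{quiet} with $U\ge U_0$ implies $\|u(t_1)\|_\infty\le3U/8$.
\end{proposition}

\begin{proof}
Take $U_0=\max\{K^2,8\varphi_*,16M_0/|\Om|\}$. For
$t\in I=[t_1-H/2,t_1]$ and $k\ge1/8$, put
\[
 y=\frac uU-\frac{2(t_1-t)}H,\qquad\phi=(y-k)_+,\qquad
 \omega(k)=\sup_{t\in I}|\{y(\cdot,t)>k\}|.
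\]
Then $\phi=0$ at the left endpoint of $I$. On $\{y>k\}$ we have
$u>U/8\ge\varphi$ and $(1+u)^{m-1}\ge d:=(U/8)^{n/4}$. Moreover,
$\omega(k)\le8M_0/U\le|\Om|/2$. The Poincar\'e and Sobolev inequalities for
functions vanishing on half of $\Om$ thus give
\[
 \|\phi\|_1\le C\|\nabla\phi\|_1,\qquad
 \|\phi\|_2^2\le C\omega(k)^{2/n}\|\nabla\phi\|_2^2.
\]
Testing the equation for $y$ with $\phi$, we find for $r\in\{2n/3,2n\}$
that
\[
 \frac12\frac{\dd}{\dd t}\|\phi\|_2^2+d\|\nabla\phi\|_2^2
 \le\int_\Om\Bigl(\chi|\nabla v|+\frac CH\Bigr)|\nabla\phi|
 \le B_r\,\omega(k)^{\frac12-\frac1r}\|\nabla\phi\|_2,
\]
where $B_r=C\eta U^{(n+1-n/r)/4}$. Here we used Lemma~\ref{lem:grad} and
$1/H\le\eta U^{1/2}$. If $\omega(k)>0$, it follows that
\[
 \frac{\dd}{\dd t}\|\phi\|_2^2+cd\,\omega(k)^{-\frac2n}\|\phi\|_2^2
 \le d^{-1}B_r^2\,\omega(k)^{1-\frac2r}.
\]
By ODE comparison,
$(l-k)^2\omega(l)\le C(B_r/d)^2\omega(k)^{1+2/n-2/r}$ for $l>k$, and this
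is trivial if $\omega(k)=0$. In terms of $\hat\omega=U^{n/4}\omega$, the
two choices of $r$ give
\begin{equation}\label{levels}
 (l-k)^2\hat\omega(l)\le C\eta^2
 \min\bigl\{\hat\omega(k)^{1-\frac1n},\hat\omega(k)^{1+\frac1n}\bigr\}.
\end{equation}

Let $X=\sup_{0<\sigma\le1/8}\sigma^{2n}\hat\omega(\frac18+\sigma)<\infty$.
The first bound in \eqref{levels}, with $k=\frac18+\frac\sigma2$ and
$l=\frac18+\sigma$, gives $X\le C\eta^2X^{1-1/n}$. Hence
$\hat\omega(1/4)\le C\eta^{2n}$. By the second bound, the numbers
$\omega_j=\hat\omega(\frac38-2^{-j-3})$ satisfy
\[
 \omega_0\le C\eta^{2n},\qquad\omega_{j+1}\le C\eta^24^j\omega_j^{1+1/n}.
\]
We fix $\varepsilon$ and $K$ so that $C\eta^{2n}\le1$ and
$C\eta^2\le4^{-n}$. Induction then gives $\omega_j\le4^{-nj}$. Thus
$\omega(3/8)=0$, and evaluation at $t_1$ proves the claim.
\end{proof}

It remains to count how often the second condition in \eqref{quiet} can
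fail.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $\varepsilon,K,U_0$ from Proposition~\ref{prop:eps}. Fix an integer
$N>2eM_0/\varepsilon$, and put $t_*=\min\{1,\Tmax/2\}$ and $\delta=t_*/N$.
Let $T\in[t_*,\Tmax)$. By Lemma~\ref{lem:mass}, there is an interval
$[a,a+\delta]\subset[T-t_*,T]$ with
$\int_a^{a+\delta}\|f\|_1\dd t\le\varepsilon$.

Let $A^2$ be the maximum of $(t-a)^2\|u(t)\|_\infty$ on this interval,
attained at $t_1$. Suppose that $A^2\ge\max\{16K^2,U_0\}$, and take
$U=2\|u(t_1)\|_\infty$. Then $U\ge U_0$ and $H\le(t_1-a)/4$, so that
$u\le\frac{16}9\|u(t_1)\|_\infty\le U$ on $[t_1-H,t_1]$.
Proposition~\ref{prop:eps} gives $U/2\le3U/8$, which is false. Therefore
\[
 \|u(t)\|_\infty\le L:=4\delta^{-2}\max\{16K^2,U_0\}
 \qquad(a+\delta/2\le t\le a+\delta).
\]

Let $C_w=\sup_t\|w(t)\|_1$. Choose $2L<U_1<\dots<U_N$, independent of $T$,
so that the numbers $H_j=KU_j^{-1/2}$ satisfy
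\[
 NC_wU_jH_{j+1}\le\varepsilon/2\qquad(1\le j<N).
\]
Note that $U_j\ge U_0$ and $H_j\le\delta/2$. Suppose that
$\|u(T)\|_\infty\ge U_N/2$. Let $t_j$ be the first time in $[a+\delta,T]$
at which $\|u\|_\infty=U_j/2$, and set $I_j=[t_j-H_j,t_j]$. Since
$u\le U_j$ on $I_j$, Proposition~\ref{prop:eps} forces
$\int_{I_j}\|f\|_1\dd t>\varepsilon$. Also $\|f\|_1\le C_wU_j$ on $I_j$.
Hence the integral of $\|f\|_1$ over each of the disjoint sets
$I_j\setminus\bigcup_{i>j}I_i$ is at least $\varepsilon/2$. Summation gives
$N\varepsilon/2\le eM_0$, contrary to the choice of $N$.

Thus $u$ is bounded on $[0,\Tmax)$, and $\Tmax=\infty$ by
Lemma~\ref{lem:local}. Lemma~\ref{lem:w-local} with $p=\infty$ and
$t_0=t-1$ bounds $w(t)$ for $t\ge1$. Finally, Lemma~\ref{lem:S} bounds $v$
in $W^{1,\infty}(\Om)$.
\end{proof}

\section{The parabolic--elliptic--parabolic system for
\texorpdfstring{$n\ge4$}{n >= 4}: Blow-up for
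\texorpdfstring{$m<3-4/n$}{m < 3-4/n}}\label{sec:high}

We work under the hypotheses of Theorem~\ref{thm:high} and prove the
following more precise statement.

\begin{proposition}\label{prop:high}
For each $\mu>0$ there exist $r_*\in(0,R)$ and $W_*>0$ with the following
property. If $u_0$ is radial and satisfies \eqref{data}, and if
\[
 \int_\Om u_0=\mu,\qquad\int_{B_{r_*}(0)}u_0\ge\frac\mu2,\qquad
 w_0\equiv W\ge W_*,
\]
then the solution of \eqref{sys} blows up in finite time.
\end{proposition}

Since $m<3-4/n$, we can successively fix $\kappa,\lambda,\gamma>0$ and
$\beta\ge2$ such that
\begin{equation}\label{exponents}
 m\le2-\frac2n+\kappa,\qquad\kappa<\lambda<\lambda+\gamma<1-\frac2n,\qquad
 \frac{\lambda\beta}\kappa\ge\beta+3.
\end{equation}
Constants in this section depend only on these numbers and on
$n,R,m,\chi,\varphi_*,\mu$. In particular, they do not depend on $W$, on
the shape of $u_0$, or on the number $b_0$ below.

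Following J\"ager and Luckhaus \cite{JL}, we define for $0\le s\le R^n$
\[
 (z,Q,V)(s,t)=n\int_0^{s^{1/n}}\rho^{n-1}(u,uw,v)(\rho,t)\dd\rho.
\]
Put $a_0=\mu/|B_1(0)|$ and $M=M_0/|B_1(0)|$. Then $z(R^n,0)=a_0$,
$0\le z\le M$ and $z_s\ge0$. Integrating \eqref{sys} over balls gives
\begin{equation}\label{z-eq}
 z_t\ge n^2s^{2-\frac2n}\,\partial_sP(z_s)+\chi z_s(Q-V)-z-Q.
\end{equation}
The infection rate and the cumulative infection are measured by
\[
 q(t)=Q(R^n,t),\qquad\theta(t)=\int_0^tq(t')\dd t'.
\]

The proof rests on a feedback between two estimates.
Lemma~\ref{lem:moment} shows that a rate $q\ge b^{-\lambda}$ confines a
fixed mass to a ball of volume comparable to $b$. Lemma~\ref{lem:q} shows
that the virus produced in this ball sustains such a rate while $b$
decreases. We let $b$ depend on $\theta$ rather than on $t$, so that it
reaches zero before the healthy cells are used up.

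The first inequality below is due to Bai, Li and Liu
\cite[Lemma~5.2 and the proof of Proposition~5.4]{BLL}, who also use the
second. We include short proofs.

\begin{lemma}\label{lem:radial}
For $0\le s\le R^n$ and $0<t<\Tmax$,
\[
 Q(s,t)\ge\frac{e^{-R}}M\,q(t)z(s,t),\qquad V(s,t)\le Cs^{1/n}q(t).
\]
\end{lemma}

\begin{proof}
We have $(1-\Delta)w(t)=We^{-t}+\int_0^tS(t-t')(uw)(t')\dd t'\ge0$. Hence
$y=w_r/w$ satisfies $y_r+y^2+\frac{n-1}ry\le1$ and $y(0)=0$, so it cannot
reach the value $1$. Thus $w(r_2,t)\le e^Rw(r_1,t)$ for $r_1\le r_2$.
Integrating this against the cell density over $r_1<s^{1/n}<r_2$ gives
\[
 z(s)\bigl(q-Q(s)\bigr)\le e^RQ(s)\bigl(z(R^n)-z(s)\bigr),
\]
which implies the first inequality. By \eqref{resolvent} and
Lemma~\ref{lem:S}, $\|v\|_{n/(n-1)}\le C\|uw\|_1$. H\"older's inequality
now gives the second.
\end{proof}

We measure the lack of concentration by
\[
 a(t)=\frac{a_0}2-3\theta(t),\qquad Z=(a-z)_+,\qquad
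 J(t)=\int_0^{R^n}s^\beta Z^2\dd s.
\]
As with the logarithmic moment in \cite{BLL}, the nonlinear dependence on
$z$ produces a favourable term from the diffusion. Since $Z$ is
nonincreasing in $s$,
\begin{equation}\label{Z-point}
 s^{\beta+1}Z^2(s,t)\le(\beta+1)J(t).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $T<\Tmax$. If $q\ge M$ on $[0,T]$ and $\theta(T)\le a_0/12$, then
\[
 J'\le q\Bigl(Cq^{-\beta/\kappa}+CJ-cJ^{\frac{\beta+2}{\beta+3}}\Bigr)
 \qquad\text{on }(0,T].
\]
\end{lemma}

\begin{proof}
We have $a_0/4\le a\le a_0/2$ and $z+Q\le2q$. The mass identity gives
$z(R^n,t)\ge a_0-2\theta>a$, so $Z$ vanishes near $s=R^n$. By \eqref{z-eq}
and $a'=-3q$,
\begin{equation}\label{J-start}
 J'\le-2n^2\int s^{\beta+2-\frac2n}Z\,\partial_sP(z_s)
 -2\chi\int s^\beta Zz_s(Q-V)-2q\int s^\beta Z,
\end{equation}
where all integrals are over $(0,R^n)$.

Since $Z_s=-z_s$ on $\{Z>0\}$, the first term equals
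\[
 2n^2\int_{\{Z>0\}}s^{\beta+1-\frac2n}P(z_s)
 \Bigl[\Bigl(\beta+2-\frac2n\Bigr)Z-sz_s\Bigr].
\]
The integrand is positive only where $z_s\le(\beta+2)Z/s$. There
$1+z_s\le C/s$, and \eqref{exponents} gives
\[
 P(z_s)\le z_s(1+z_s)^{1-\frac2n+\kappa}\le CZs^{-2+\frac2n-\kappa}.
\]
The first term in \eqref{J-start} is therefore at most
$C\int s^{\beta-1-\kappa}Z^2$.

For the second term we use Lemma~\ref{lem:radial}. Since
$2Zzz_s=-\partial_s(aZ^2-\frac23Z^3)$ and $Z\le a$,
\[
 2\int s^\beta Zzz_s\ge\frac{\beta a}3\int s^{\beta-1}Z^2,\qquad
 2\int s^{\beta+\frac1n}Zz_s
 =\Bigl(\beta+\frac1n\Bigr)\int s^{\beta-1+\frac1n}Z^2.
\]
Altogether, there are $c_1,C_1>0$ such that
\[
 J'\le\int s^{\beta-1}Z^2\bigl(C_1s^{-\kappa}+C_1qs^{1/n}-3c_1q\bigr)
 -2q\int s^\beta Z.
\]
Now $C_1s^{1/n}\le c_1+Cs$. Also $C_1s^{-\kappa}\le c_1q$ unless
$s\le Cq^{-1/\kappa}$, and the integral of $s^{\beta-1-\kappa}Z^2$ over the
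latter range is at most $Cq^{1-\beta/\kappa}$. Hence
\[
 J'\le q\Bigl(Cq^{-\beta/\kappa}+CJ
 -\int_{\{Z>0\}}s^\beta Z^2\Bigl(\frac{c_1}s+\frac2Z\Bigr)\Bigr).
\]
By \eqref{Z-point}, $\min\{s,Z\}\le CJ^{1/(\beta+3)}$, which completes the
proof.
\end{proof}

Let $b_0\in(0,1)$ be so small that
\begin{equation}\label{b0}
 b_0^{-\lambda}\ge M,\quad b_0^\gamma\le\frac{a_0}{12},\quad
 \sqrt{\beta+1}\,b_0\le\frac{a_0}8,\quad
 b_0^\gamma+b_0^{2/n}\le\min\Bigl\{1,\frac{R^2}4\Bigr\}.
\end{equation}
As long as $\theta(t)<b_0^\gamma$, define
\[
 b(t)=\bigl(b_0^\gamma-\theta(t)\bigr)^{1/\gamma}.
\]

\begin{lemma}\label{lem:q}
For each sufficiently small $b_0$ there is $W_*>0$ such that the following
holds for $W\ge W_*$. If $0<T<\Tmax$, $\theta(T)<b_0^\gamma$ and
\begin{equation}\label{boot}
 q\ge b^{-\lambda},\qquad J\le b^{\beta+3}\qquad\text{on }[0,T],
\end{equation}
then $q(T)>b(T)^{-\lambda}$.
\end{lemma}

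\begin{proof}
Since $q\ge1$, we have $T\le\theta(T)<b_0^\gamma$. By \eqref{Z-point},
\eqref{b0} and Lemma~\ref{lem:radial},
\begin{equation}\label{core}
 z(b(t),t)\ge\frac{a_0}4-\sqrt{\beta+1}\,b(t)\ge\frac{a_0}8,\qquad
 Q(b(t),t)\ge cq(t)\qquad(0<t\le T).
\end{equation}
Let $p_\sigma(x,y)$ be the Neumann heat kernel of $\Om$, and let
$\rho\le\min\{1,R/2\}$. By the maximum principle, $p_\sigma$ dominates the
Dirichlet heat kernel of $B_{2\rho}(0)$. Scaling gives
$p_\sigma(x,y)\ge c\rho^{-n}$ for $|x|,|y|\le\rho$ and
$\rho^2\le\sigma\le2\rho^2$. Hence
\[
 \int_{\rho^2}^\infty e^{-\sigma}p_\sigma(x,y)\dd\sigma\ge c\rho^{2-n}
 \qquad(|x|,|y|\le\rho).
\]
Formula \eqref{w-rep} reads
\[
 w(x,T)=We^{-T}+\int_0^T\!\int_\Om
 \Bigl(\int_{T-t}^\infty e^{-\sigma}p_\sigma(x,y)\dd\sigma\Bigr)
 (uw)(y,t)\dd y\dd t.
\]
We take $|x|^n\le b(T)$, restrict the integral to $|y|^n\le b(t)$, and
choose $\rho^2=T-t+b(t)^{2/n}$, which is admissible by \eqref{b0}. Since
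$q(T)\ge z(b(T),T)\min_{|x|^n\le b(T)}w(x,T)$, \eqref{core} yields
\begin{equation}\label{volterra}
 q(T)\ge c_2W+c_2\int_0^T
 \frac{q(t)\dd t}{\bigl(T-t+b(t)^{2/n}\bigr)^{\frac n2-1}}
\end{equation}
with some $c_2>0$. Fix $L$ with $c_2\log(1+L/2)>2$, and choose $W_*$ with
$c_2W_*>(b_0/2)^{-\lambda}$. Write $B=b(T)$.

If $B\ge b_0/2$, the claim follows from the choice of $W_*$. Otherwise
there is $t_1\in(0,T)$ with $b(t_1)=2B$. On $[t_1,T]$ we have
$b^{2/n}\le2B^{2/n}$ and $q\ge B^{-\lambda}/2$. Moreover,
$\int_{t_1}^Tq\dd t=(2^\gamma-1)B^\gamma$.

\smallskip
\noindent\textbullet\ The case $T-t_1\ge LB^{2/n}$.
The base of the power in \eqref{volterra} is at most $1$, and
$\frac n2-1\ge1$. Therefore
\[
 q(T)\ge\frac{c_2}2B^{-\lambda}\int_0^{LB^{2/n}}
 \frac{\dd\sigma}{\sigma+2B^{2/n}}
 =\frac{c_2}2\log\Bigl(1+\frac L2\Bigr)B^{-\lambda}>B^{-\lambda}.
\]

\noindent\textbullet\ The case $T-t_1<LB^{2/n}$.
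Here \eqref{volterra} gives
\[
 q(T)\ge c_2(L+2)^{1-\frac n2}(2^\gamma-1)B^{\gamma-1+\frac2n}.
\]
Since $\gamma-1+\frac2n<-\lambda$, this exceeds $B^{-\lambda}$ when $b_0$
is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $b_0$ be small and take $W_*$ from Lemma~\ref{lem:q}, enlarged so that
$a_0W_*>b_0^{-\lambda}$. Choose $r_*\in(0,R)$ with
$a_0^2r_*^{n(\beta+1)}<b_0^{\beta+3}$. We have $q(0)=a_0W$, and $Z(s,0)=0$
for $s\ge r_*^n$. Hence the inequalities
\begin{equation}\label{strict}
 \theta<b_0^\gamma,\qquad q>b^{-\lambda},\qquad J<b^{\beta+3}
\end{equation}
hold at $t=0$. Let $[0,T)\subset[0,\Tmax)$ be the maximal interval on which
they hold. Since $q\ge1$ there, $T\le b_0^\gamma$.

Suppose that $T<\Tmax$. Then $q$ is bounded on $[0,T]$, so $b$ stays away
from zero and $\theta(T)<b_0^\gamma$. Lemma~\ref{lem:q} gives
$q(T)>b(T)^{-\lambda}$. Consequently $J=b^{\beta+3}$ and
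$(J-b^{\beta+3})'\ge0$ at time $T$. On the other hand,
$b'=-qb^{1-\gamma}/\gamma$, and $q^{-\beta/\kappa}\le b^{\beta+3}$ by
\eqref{exponents}. Lemma~\ref{lem:moment} therefore shows that, at time
$T$,
\[
 (J-b^{\beta+3})'\le qb^{\beta+2}\bigl(Cb+Cb^{1-\gamma}-c\bigr)<0,
\]
provided that $b_0$ was chosen small enough. This contradiction proves that
$\Tmax=T\le b_0^\gamma$. Lemma~\ref{lem:local} completes the proof of the
proposition, and hence of Theorem~\ref{thm:high}.
\end{proof}

\section{The fully parabolic system for \texorpdfstring{$n=3$}{n=3}:
Finite-time blow-up}\label{sec:full}

We now assume the hypotheses of Theorem~\ref{thm:full}. Let
$G(s)=s\int_1^sP(\xi)\xi^{-2}\dd\xi$, extended continuously by $G(0)=0$.
Then, for $s>0$,
\begin{equation}\label{G1}
 sG''=P',\qquad sG'=G+P,\qquad G\ge-C,\qquad G'\le C(1+s).
\end{equation}
There is also $\delta>0$ such that
\begin{equation}\label{G2}
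 3(1+\delta)P(s)\le G(s)+C(1+s).
\end{equation}
Indeed, $P(s)\le s$ if $m\le1$, while $G(s)/P(s)\to1/(m-1)>3$ as
$s\to\infty$ if $1<m<4/3$. With $h=G'(u)-\chi v$, we define
\begin{gather*}
 \E=\int_\Om\frac{|\nabla v|^2+v^2}w,\qquad
 \F=\int_\Om G(u)-\chi\int_\Om uv+\frac\chi2\E,\\
 \D=\int_\Om u|\nabla h|^2+\chi\int_\Om\frac{v_t^2}w.
\end{gather*}
For $T<\Tmax$, linear theory gives
$v\in C([0,T];H^1(\Om))\cap H^1(0,T;L^2(\Om))$. In particular, $\E$ and
$\F$ are continuous on $[0,\Tmax)$. Theorem~\ref{thm:full} will follow from
the next criterion.

\begin{proposition}\label{prop:full}
Fix $\mu$ and $w_0$ as in Theorem~\ref{thm:full}, and let $A>0$. There is
$K>0$ such that every radial solution with
\begin{equation}\label{class}
 \int_\Om u_0=\mu,\qquad\|(1-\Delta)v_0\|_1\le A
\end{equation}
and $\F(0)\le-K$ blows up in finite time.
\end{proposition}

For constant $w$, $\F$ is the usual Keller--Segel energy. The strategy of
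bounding it by a sublinear power of its dissipation is due to Winkler
\cite{W13}, and was extended to nonlinear diffusion by Cie\'slak and
Stinner \cite{CS}. Virial identities were used in this setting in
\cite{LM,Miz}, and Lankeit \cite{Lan} treated a perturbed energy for an
attraction--repulsion system. Here the weight $1/w$ produces errors
involving $\nabla w$ and $w_t$. We absorb them after integration in time,
which requires a bound for $\E$ by the square root of $\D$.

From now on we assume \eqref{class}. Constants depend only on
$R,m,\chi,\varphi_*,\mu,A$ and $w_0$.

\begin{lemma}\label{lem:short}
There is $T_0\in(0,1]$, depending only on these quantities, such that
\[
 c\le w\le C,\qquad\|v\|_2+\bigl\||x|\nabla v\bigr\|_2\le C
 \qquad(0<t<\min\{T_0,\Tmax\}).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be radial and bounded, and put $\phi=e^{\sigma\Delta_N}\psi$.
Analyticity of the semigroup in $L^{6/5}$ and Lemma~\ref{lem:S} give
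\[
 4\pi r^2|\phi_r|\le\|\Delta\phi\|_1\le C\|\Delta\phi\|_{6/5}
 \le C(1+\sigma^{-5/4})\|\psi\|_1.
\]
Also $\|\nabla\phi\|_1\le C(1+\sigma^{-1/2})\|\psi\|_1$. The product of
these two bounds controls $\int_\Om|x|^2|\nabla\phi|^2$, and so
\[
 \|S(\sigma)\psi\|_2+\bigl\||x|\nabla S(\sigma)\psi\bigr\|_2
 \le Ce^{-\sigma}(1+\sigma^{-7/8})\|\psi\|_1.
\]
Put $\bar w(t)=\sup_{s\le t}\|w(s)\|_\infty$. Duhamel's formula and
\eqref{resolvent} now yield
\[
 \|v(t)\|_2+\bigl\||x|\nabla v(t)\bigr\|_2\le C\bigl(A+M_0\bar w(t)\bigr).
\]
For $t\le1$, the $L^2$--$L^\infty$ estimate in the equation for $w$ then
gives
\[
 \bar w(t)\le\|w_0\|_\infty+Ct^{1/4}\bigl(A+M_0\bar w(t)\bigr).
\]
This bounds $\bar w$ for small $t$. Finally, $w\ge e^{-t}\min w_0$ by
comparison.
\end{proof}

The errors caused by the weight are measured by
\[
 g(t)=\|\nabla w(t)\|_\infty,\qquad k(t)=\|\max\{-w_t(t),0\}\|_\infty.
\]

\begin{lemma}\label{lem:energy}
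For $0<t<\min\{T_0,\Tmax\}$,
\begin{align}
 c\E-\F&\le C\bigl(1+\D^{1/2}+g^2\bigr),\label{virial}\\
 \F'&\le-\tfrac12\D+C+C(1+g^2+k)\E.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Put $\mathcal R=1+\D^{1/2}+g\E^{1/2}$. Testing the second equation with
$v/w$ and using Lemma~\ref{lem:short}, we obtain
\begin{equation}\label{uv}
 \int_\Om uv=\E+\int_\Om\frac{vv_t}w
 -\int_\Om\frac{v\nabla w\cdot\nabla v}{w^2}\le\E+C\mathcal R.
\end{equation}
Since $v$ is radial and $v_r(R)=0$,
\[
 \int_\Om\frac{x\cdot\nabla v}w\,\Delta v
 =2\pi\int_0^R\frac{\partial_r\bigl[(r^2v_r)^2\bigr]}{rw}\dd r
 =\frac12\int_\Om\frac{|\nabla v|^2}w
 +\frac12\int_\Om\frac{x\cdot\nabla w}{w^2}|\nabla v|^2.
\]
The last integral is bounded in absolute value by
$Cg\||x|\nabla v\|_2\E^{1/2}$. Inserting $\Delta v=v_t+v-uw$ and using
Lemma~\ref{lem:short} again, we find
\[
 \frac12\E\le-\int_\Om u\,x\cdot\nabla v+C\mathcal R.
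\]
Next, $u\nabla h=\nabla P(u)-\chi u\nabla v$, and therefore
\[
 -\chi\int_\Om u\,x\cdot\nabla v
 =\int_\Om u\,x\cdot\nabla h+3\int_\Om P(u)-R\int_{\partial\Om}P(u)
 \le C\D^{1/2}+3\int_\Om P(u).
\]
Together with \eqref{G2} and \eqref{uv}, these two inequalities give
\[
 (1+\delta)\frac\chi2\E\le\int_\Om G(u)+C\mathcal R
 =\F+\chi\int_\Om uv-\frac\chi2\E+C\mathcal R
 \le\F+\frac\chi2\E+C\mathcal R.
\]
Young's inequality for $g\E^{1/2}$ now yields \eqref{virial}.

To differentiate $\E$, we integrate by parts in its difference quotients,
which only requires $v,w\in C^{2,1}$. This gives
\[
 \frac12\E'=\int_\Om\frac{(v-\Delta v)v_t}w
 +\int_\Om\frac{\nabla w\cdot\nabla v}{w^2}v_t
 -\frac12\int_\Om\frac{w_t}{w^2}\bigl(|\nabla v|^2+v^2\bigr).
\]
Since $v-\Delta v=uw-v_t$ and $u_t=\nabla\cdot(u\nabla h)+\varphi-u-uw$, we
arrive at
\[
 \F'=-\D+\int_\Om h(\varphi-u-uw)
 +\chi\int_\Om\frac{\nabla w\cdot\nabla v}{w^2}v_t
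 -\frac\chi2\int_\Om\frac{w_t}{w^2}\bigl(|\nabla v|^2+v^2\bigr).
\]
By \eqref{G1}, the mass bound and $w\le C$, the first integral is at most
$C+C\int_\Om uv$. The last two terms are at most $Cg\E^{1/2}\D^{1/2}$ and
$Ck\E$, respectively. Hence \eqref{energy} follows from \eqref{uv} and
Young's inequality.
\end{proof}

The equation for $w$ controls $g$ and $k$ with a small factor on short
intervals.

\begin{lemma}\label{lem:memory}
For $0<t<\min\{T_0,\Tmax\}$, we have $\int_0^t\D<\infty$ and
\[
 \int_0^tg^4\le Ct^{1/2}\Bigl(1+\int_0^t\E^2\Bigr),\qquad
 \int_0^tk^2\le Ct^{1/2}\Bigl(1+\int_0^t\D\Bigr).
\]
\end{lemma}

\begin{proof}
Duhamel's formula and Lemma~\ref{lem:S} give
\[
 g(t)\le C+C\int_0^t(t-s)^{-7/8}\|v(s)\|_4\dd s.
\]
By the Gagliardo--Nirenberg inequality,
$\|v\|_4^4\le C\|v\|_{H^1}^3\|v\|_2\le C(1+\E^2)$. Young's convolution
inequality proves the estimate for $g$.

Differentiating $w(t)=S(t)w_0+\int_0^tS(\sigma)v(t-\sigma)\dd\sigma$, we
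obtain
\[
 w_t(t)=S(t)(\Delta w_0-w_0)+S(t)v_0+\int_0^tS(t-s)v_t(s)\dd s.
\]
The term $S(t)v_0$ is nonnegative, so
\[
 k(t)\le C+C\int_0^t(t-s)^{-3/4}\|v_t(s)\|_2\dd s.
\]
Consequently $\int_0^tk^2\le Ct+Ct^{1/2}\int_0^t\|v_t\|_2^2<\infty$, which
implies the estimate for $k$. It also shows that the last term in
\eqref{energy} is integrable on $(0,t)$. Since $\F$ is continuous on
$[0,t]$, \eqref{energy} gives $\int_0^t\D<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Put $Y(t)=1+\int_0^t\D$. Let $t<\min\{T_1,\Tmax\}$, where $T_1\in(0,T_0]$
will be chosen independently of $u_0$ and $v_0$. Suppose that $\F\le0$ on
$[0,t]$. Squaring \eqref{virial} and using Lemma~\ref{lem:memory}, we get
\[
 \int_0^t(\E^2+\F^2)\le CY(t)+Ct^{1/2}\int_0^t\E^2.
\]
For small $T_1$, this and Lemma~\ref{lem:memory} imply
\[
 \int_0^t(\E^2+\F^2)\le CY(t),\qquad
 \int_0^t(1+g^2+k)^2\le Ct^{1/2}Y(t).
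\]
We integrate \eqref{energy} and apply the Cauchy--Schwarz inequality to
find
\[
 \F(t)\le\F(0)+C-\tfrac12Y(t)+Ct^{1/4}Y(t).
\]
After decreasing $T_1$ once more, we obtain $c_3,C_3>0$ such that
\begin{equation}\label{riccati}
 \F(t)\le\F(0)+C_3-c_3\int_0^t\F^2.
\end{equation}

Take $K=C_3+B$ with $B=2/(c_3T_1)$. If $\F(0)\le-K$, then \eqref{riccati}
gives $\F(t)\le-B$. By continuity, $\F$ stays negative and \eqref{riccati}
holds for all $t<\min\{T_1,\Tmax\}$. On this interval,
$y=B+c_3\int_0^t\F^2$ satisfies $y\le-\F$, and hence $y'\ge c_3y^2$. It
follows that
\[
 \min\{T_1,\Tmax\}\le\frac1{c_3B}=\frac{T_1}2.
\]
Thus $\Tmax\le T_1/2$, and Lemma~\ref{lem:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix a nonnegative radial $\zeta\in C_c^\infty(B_1(0))$ with $\int\zeta=1$.
For $\kappa>0$ and $0<\varepsilon<\min\{1,R\}$, set
\[
 u_0(x)=\mu\varepsilon^{-3}\zeta(x/\varepsilon),\qquad
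 v_0(x)=\kappa\varepsilon^{-1}\zeta(x/\varepsilon).
\]
Then \eqref{data} and \eqref{class} hold with
$A=\kappa(1+\|\Delta\zeta\|_{L^1(\R^3)})$, which does not depend on
$\varepsilon$. Choose $\bar m\in(\max\{1,m\},4/3)$. Since
$G(s)\le C(1+s^{\bar m})$,
\[
 \F(0)\le C\varepsilon^{-3(\bar m-1)}-\frac{\chi\kappa}\varepsilon
 \Bigl(\mu\int\zeta^2
 -\frac{\kappa\|\zeta\|_{H^1(\R^3)}^2}{2\min w_0}\Bigr).
\]
Fix $\kappa$ so small that the bracket is positive. As $3(\bar m-1)<1$, we
have $\F(0)\to-\infty$ when $\varepsilon\to0$.
Proposition~\ref{prop:full} therefore applies for all small $\varepsilon$.
\end{proof}

\end{document}
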